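\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Embedded eigenvalues of massless Dirac operators in the plane}
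\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the massless Dirac operator in the plane with a bounded
electrostatic potential, and we determine the integrability of the potential
which excludes embedded eigenvalues. There is no non-zero eigenvalue if the
potential is square integrable, or more generally if its $L^2$-norm on distant
dyadic annuli is small. No symmetry, smoothness or pointwise decay is assumed.
An explicit potential of Coulomb decay shows that the exponent~$2$ is optimal.
For Schr\"odinger operators in the plane the optimal exponent is~$3/2$, and for
Dirac operators with Hermitian matrix potentials it cannot be larger. The gain
comes from the absence of back-scattering, which enters the proof through the
determinant of the stress tensor of an eigenfunction.
\end{abstract}

\tableofcontents

\section{Introduction}

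A particle whose energy lies in the continuous spectrum is expected to escape
to infinity. Since the example of von Neumann and Wigner~\cite{vNW} it has been
known that this can fail: weak reflections from an oscillating tail of the
potential may add up to a bound state. It is a basic problem of spectral theory
to decide how fast the potential has to decay in order to rule this out.

In this paper we study the problem for the equation
\begin{equation}\label{Dirac}
  -\ii(\sigma_1\partial_1+\sigma_2\partial_2)\psi+V\psi=E\psi
  \qquad\mbox{in}\qquad\R^2,
\end{equation}
where $\sigma_j$ are the Pauli matrices, $\psi$ takes values in~$\C^2$, and~$V$
is a real function. This is the standard model of an electron in graphene
subject to an electrostatic field. Its best known feature is that~$V$ does not
reflect a wave straight back (Klein tunnelling,
\emph{cf.}~\cite{ANS,KNG}). In one dimension~$V$ can even be removed by a gauge
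transformation. In the plane, however, waves are reflected obliquely and can be
guided, so the effect of this feature on the spectrum is not obvious.

For Schr\"odinger operators $-\Delta+V$ in~$\R^d$, $d\geq2$, the problem is
well understood. Kato~\cite{Kato} excluded positive eigenvalues if
$V=o(|x|^{-1})$, and the rate is optimal by~\cite{vNW}. This might suggest that
the critical Lebesgue exponent is~$d$. However, Ionescu and Jerison~\cite{IJ}
(see also~\cite{FS}) embedded an eigenvalue by means of a bounded potential
which is concentrated in a paraboloid and belongs to~$L^p$ for all
$p>(d+1)/2$. Koch and Tataru~\cite{KT} proved that this is impossible for
$p=(d+1)/2$. The critical exponent in the plane is therefore~$3/2$.

For Dirac operators there are many theorems of Kato's type; we refer
to~\cite{BG,Vog,KOY,BC}. They rest on pointwise bounds on the potential or on
its radial derivative. Smallness conditions in terms of weighted inequalities
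are used in~\cite{CFK}, rotationally symmetric massless operators are studied
in~\cite{Schmidt}, and matrix-valued examples in the spirit of~\cite{IJ} are
given in~\cite{Cuenin}. As far as we know, the counterpart of the results
of~\cite{IJ,KT} for the model~\eqref{Dirac} has remained open. It consists of
two questions. First,
\begin{enumerate}
\item for which $p$ does $V\in L^p\cap L^\infty$ exclude non-zero eigenvalues?
\end{enumerate}
Second,
\begin{enumerate}
\setcounter{enumi}{1}
\item can an electrostatic potential of size $O(|x|^{-1})$ produce such an
eigenvalue in spite of Klein tunnelling?
\end{enumerate}

We answer both questions. The answer to the first is $p\leq2$
(Corollary~\ref{Cor.main}), and the answer to the second is affirmative
(Theorem~\ref{Thm.example}). The main point is the absence of eigenvalues in
the range $3/2<p\leq2$. It fails for Hermitian matrix potentials
(Remark~\ref{Rem.matrix}), so it cannot follow from resolvent or Carleman
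estimates alone, since these see only the size of~$V$.

Our argument starts from the fact that the potential enters the balance of
momentum only through $V\nabla|\psi|^2$. We show that the $L^2$-norm of
$\nabla|\psi|^2$ is given, up to small terms, by the integral of the
determinant of the stress tensor, and that this integral is controlled by the
flux of momentum. Bounds on the determinant of a positive tensor by its
divergence are due to Serre~\cite{Serre}, and related ideas underlie the
interaction Morawetz inequalities of~\cite{PV,CGT}. Our tensor is not positive,
and we prove the variant that we need.

The paper is organized as follows. In Section~\ref{Sec.def} we define the
operator and state the results. Section~\ref{Sec.general} is devoted to the
stress tensor and ends with a local estimate of~$\nabla|\psi|^2$. In
Section~\ref{Sec.absence} we insert this estimate into a virial identity, which
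shows that an eigenfunction drops abruptly across certain large circles. A
Carleman estimate, obtained by a partial wave decomposition, then forces it to
vanish. Section~\ref{Sec.example} contains the explicit example. We conclude in
Section~\ref{Sec.end} with some open problems.

\section{Definition of the model and the results}\label{Sec.def}

\subsection{The Hamiltonian}

Let $D:=-\ii(\sigma_1\partial_1+\sigma_2\partial_2)$. Throughout the paper we
assume that
\begin{equation}\label{Ass.basic}
  \fbox{\ $V\in L^\infty(\R^2)$ is real-valued.\ }
\end{equation}
Then $H:=D+V$ is self-adjoint in $L^2(\R^2;\C^2)$ on the domain
$W^{1,2}(\R^2;\C^2)$. We write $r:=|x|$ and measure the potential at infinity
by
\[
  [V]:=\limsup_{R\to\infty}\|V\|_{L^2(R<r<2R)} .
\]

\subsection{The results}

\begin{theorem}\label{Thm.absence}
For every $M>0$ there is $\eps>0$ with the following property. Let
$E\in\R\setminus\{0\}$. If $|V|\leq M|E|$ outside some disc and $[V]<\eps$,
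then~$E$ is not an eigenvalue of~$H$.
\end{theorem}

In particular, if $V$ tends to zero at infinity and $[V]$ is smaller than an
absolute constant, then~$H$ has no non-zero eigenvalue. Some smallness is
necessary.

\begin{theorem}\label{Thm.example}
There is a real-analytic real function~$V$ with $|V(x)|\leq C(1+|x|)^{-1}$ such
that~$1$ is an eigenvalue of~$H$.
\end{theorem}

Since $L^p\cap L^\infty\subset L^2$ for $p\leq2$, and $[V]=0$ for $V\in L^2$,
the two theorems give the optimal exponent.

\begin{corollary}\label{Cor.main}
Let $1\leq p<\infty$. The operator~$H$ is free of non-zero eigenvalues for all
real $V\in L^p(\R^2)\cap L^\infty(\R^2)$ if, and only if, $p\leq2$.
\end{corollary}

\begin{remark}\label{Rem.matrix}
It is essential that the potential is scalar. Let $-\Delta u+vu=u$, with
$0\neq u\in W^{2,2}(\R^2)$, be the example of~\cite{IJ}, in which $v$ is real,
bounded and belongs to~$L^p$ for all $p>3/2$. Then
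$\psi:=(u,-\ii(\partial_1+\ii\partial_2)u)$ satisfies
$(D+\mathrm{diag}(v,0))\psi=\psi$.
\end{remark}

\begin{remark}
The energy $E=0$ has to be excluded. With $z:=x_1+\ii x_2$, the function
$(z,\ii z^2)/(1+r^2)^2$ is a zero mode for $V=-4/(1+r^2)$.
\end{remark}

\subsection{The normalization}

Neither the scaling $V(x)\mapsto\lambda V(\lambda x)$ nor the change of the
sign of~$V$ affects~$[V]$, and $\sigma_3D\sigma_3=-D$. Hence it is enough to
prove Theorem~\ref{Thm.absence} for $E=1$. In Sections~\ref{Sec.general}
and~\ref{Sec.absence} we therefore fix $\psi\in W^{1,2}(\R^2;\C^2)$ with
\begin{equation}\label{eq}
  D\psi=U\psi,\qquad U:=1-V,
\end{equation}
and we assume that, for some $R_0\geq1$,
\begin{equation}\label{Ass.small}
  \fbox{\ $|V|\leq M$ for $r\geq R_0$, \quad
  $\|V\|_{L^2(R<r<2R)}\leq\eps$ for all $R\geq R_0$.\ }
\end{equation}
Our task is to show that $\psi=0$ if $\eps\in(0,1]$ is small in terms of~$M$.

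The letters $C,c$ denote positive constants which depend at most on~$M$, and
$A\lesssim B$ means $A\leq CB$. We write $\|\cdot\|_p$ for the norm of
$L^p(\R^2)$, and $\Omega^+$ for the set of points at distance less than~$2$
from~$\Omega$.

\section{General properties of eigenfunctions}\label{Sec.general}

The goal of this section is Proposition~\ref{Prop.local}, an estimate of the
quantity
\[
  N(\Omega):=\|\nabla f\|_{L^2(\Omega)}+\|g\|_{L^4(\Omega)},
  \qquad f:=|\psi|^2,\qquad g:=|\psi|^2+|\nabla\psi|^2 .
\]

\subsection{Regularity}

\begin{lemma}\label{Lem.reg}
We have $\psi\in W^{1,p}(\R^2;\C^2)$ for all $2\leq p<\infty$. If $\Omega$ is
open and $|V|\leq M$ on~$\Omega^+$, then
\begin{equation}\label{reg}
  \|g\|_{L^4(\Omega)}\lesssim\|f\|_{L^4(\Omega^+)},\qquad
  N(\Omega)+\int_\Omega g\lesssim\int_{\Omega^+}f .
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq}, the Sobolev embedding and the
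Calder\'on--Zygmund inequality $\|\nabla u\|_p\leq C_p\|Du\|_p$. Apply this
inequality to cut-offs of~$\psi$, first with $p=2$ and then, after the Sobolev
embedding, with $p=8$. For concentric discs of radii~$1$ and~$2$ we get
$\|g\|_{L^4(B_1)}\lesssim\int_{B_2}f$. Now cover~$\Omega$ by unit discs with
bounded overlap centred in~$\Omega$, and use $|\nabla f|\leq g$.
\end{proof}

Since $(1-2|V|)f\leq|D\psi|^2\leq2|\nabla\psi|^2$, we also have the pointwise
bound
\begin{equation}\label{mass}
  f\leq2|\nabla\psi|^2+2|V|f .
\end{equation}

\subsection{The stress tensor}

We equip $\C^2$ with the real inner product $(u,v):=\mathrm{Re}\,u^*v$, for
which the matrices $\ii\sigma_j$ are antisymmetric. Define real $2\times2$
matrices by
\[
  T_{jk}:=(\ii\sigma_j\psi,\partial_k\psi),\qquad
  P_{jk}:=(\partial_j\psi,\partial_k\psi),\qquad
  S:=T+VfI .
\]

\begin{lemma}\label{Lem.tensor}
We have $\Delta f=4(\ii\sigma_3\partial_1\psi,\partial_2\psi)$, and
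\begin{enumerate}
\item $T$ is symmetric, $\tr T=Uf$, and $|Te|\leq|\psi|\,|e\cdot\nabla\psi|$ for
all $e\in\R^2$,
\item $S=P-\frac14(\Delta f)I+V(T+fI)$,
\item $\det S=\frac14(|\nabla f|^2-f\Delta f)+Vf^2$,
\item $\dv S=V\nabla f$ in the sense of distributions.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplying~\eqref{eq} by $\ii\sigma_1$ and by $\ii\sigma_2$, we get
\begin{equation}\label{two}
  \partial_1\psi+\ii\sigma_3\partial_2\psi=U\ii\sigma_1\psi,\qquad
  \partial_2\psi-\ii\sigma_3\partial_1\psi=U\ii\sigma_2\psi .
\end{equation}
The vectors $\psi,\ii\sigma_1\psi,\ii\sigma_2\psi,\ii\sigma_3\psi$ are mutually
orthogonal and have length~$|\psi|$. Put $b_k:=(\ii\sigma_3\psi,\partial_k\psi)$.
The inner products of the first equation in~\eqref{two} with these four vectors
read
\[
  \tfrac12\partial_1f=b_2,\qquad T_{11}+T_{22}=Uf,\qquad T_{21}=T_{12},\qquad
  \tfrac12\partial_2f=-b_1 .
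\]
Hence $\Delta f=2(\partial_1b_2-\partial_2b_1)
=4(\ii\sigma_3\partial_1\psi,\partial_2\psi)$. The last equality is clear for
smooth functions and extends to~$W^{1,2}$ by density.

\emph{Ad~1.} The first two claims have just been proved, and the third is
Bessel's inequality.

\emph{Ad~2.} The inner products of~\eqref{two} with $\partial_1\psi$ and
$\partial_2\psi$ give
\begin{equation}\label{UT}
  UT=P-\tfrac14(\Delta f)I .
\end{equation}
It remains to write $T=UT+VT$.

\emph{Ad~3.} Expanding $\partial_j\psi$ and $\partial_k\psi$ in the orthogonal
frame above, we find $fP=T^2+\frac14|\nabla f|^2I$. By the Cayley--Hamilton
theorem and~\eqref{UT},
\[
  (\det T)I=fUT-T^2=\tfrac14(|\nabla f|^2-f\Delta f)I .
\]
Moreover, $\det S=\det T+VUf^2+V^2f^2=\det T+Vf^2$.

\emph{Ad~4.} The identity
$\sum_j\partial_j(\ii\sigma_ju,\partial_ku)=\partial_k(u,Du)-2(Du,\partial_ku)$
holds for smooth~$u$, and hence for $u\in W^{1,2}$. For $u=\psi$ its right hand
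side equals $\partial_k(Uf)-U\partial_kf=-\partial_k(Vf)+V\partial_kf$.
\end{proof}

\begin{remark}
In the spinor representation of surfaces, a solution of~\eqref{eq} defines a
surface in~$\R^3$ with metric $f^2|\mathrm{d}x|^2$, and~$T$ is a constant
multiple of its second fundamental form. Items~3 and~4 are then the equations
of Gauss and Codazzi, \emph{cf.}~\cite{Friedrich}.
\end{remark}

\subsection{Compensated integrability}

The next two lemmata do not involve the Dirac equation. For $G=0$ and $\cR=0$,
the inequality~\eqref{det} is the planar case of Serre's
inequality~\cite{Serre}.

\begin{lemma}\label{Lem.det}
Let $\cS\in L^2$, $\cP\in L^1$, $\cR\in L^{4/3}$ be real symmetric matrix fields
and let $G\in L^2$ be a vector field, all compactly supported in~$\R^2$. Assume
that
\[
  \cS=\cP+(\dv G)I+\cR,\qquad \cP\geq0,\qquad F:=\dv\cS\in L^1\cap L^2 .
\]
Then
\begin{equation}\label{det}
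  \Big|\int\det\cS\Big|\lesssim
  \|F\|_1^2+\|F\|_2\|G\|_2+\|F\|_{4/3}\|\cR\|_{4/3},
\end{equation}
and for every disc~$B$ of radius $t\geq1$,
\begin{equation}\label{Morrey}
  \int_B\tr\cP\lesssim t\,\big(\|F\|_1+\|G\|_2+\|\cR\|_{4/3}\big).
\end{equation}
\end{lemma}
\begin{proof}
By mollification we may assume that all the fields are smooth. For $y\in\R^2$
put $n:=(x-y)/|x-y|$ and $\tau:=(-n_2,n_1)$. If a vector field~$X$ depends only
on the polar angle~$\theta$ about~$y$, integration by parts gives
\begin{equation}\label{Morawetz}
  \int\frac{\tau\cdot\cS\,\partial_\theta X}{|x-y|}\dd x=-\int F\cdot X\dd x .
\end{equation}

Let $h$ be any of the three functions $1,\tau_1,\tau_2$. The Fourier transform
of the kernel $h/|x-y|$ is $O(|\xi|^{-1})$. By the Plancherel theorem and the
Hardy--Littlewood--Sobolev inequality,
\[
  \Big|\int h\,\frac{\tau\cdot(\cS-\cP)\tau}{|x-y|}\dd x\Big|
  \leq Z(y):=Z_1(y)+Z_2(y),
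\]
where $Z_1,Z_2\geq0$, $\|Z_1\|_2\lesssim\|G\|_2$ and
$\|Z_2\|_4\lesssim\|\cR\|_{4/3}$. The choice $X=n$ in~\eqref{Morawetz} thus
yields
\begin{equation}\label{Mor.P}
  \int\frac{\tau\cdot\cP\tau}{|x-y|}\dd x\leq\|F\|_1+Z(y).
\end{equation}
For fixed~$x$, the integrand is non-negative and its integral over
$\{y:|x-y|<t\}$ equals $\pi t\tr\cP(x)$. Integrating~\eqref{Mor.P} over the
disc of radius~$2t$ concentric with~$B$, we obtain
\[
  t\int_B\tr\cP\lesssim t^2\|F\|_1+t\|G\|_2+t^{3/2}\|\cR\|_{4/3},
\]
which implies~\eqref{Morrey}.

Next, let
\[
  \gamma_k(y):=-\frac1{2\pi}\int\frac{(\cS\tau)_k}{|x-y|}\dd x,\qquad k=1,2 .
\]
This is the logarithmic potential of
$\partial_1\cS_{k2}-\partial_2\cS_{k1}$. Split the Fourier transform of the
$k$-th row of~$\cS$ into its components $s_k^\parallel$ along $\xi/|\xi|$ and
$s_k^\perp$ along $(-\xi_2,\xi_1)/|\xi|$. Then
$\hat F_k=\ii|\xi|s_k^\parallel$ and $\hat\gamma_k=-\ii s_k^\perp/|\xi|$, so
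that, with the unitary Fourier transform,
\begin{equation}\label{divcurl}
  \int\det\cS
  =\int\Big(\overline{s_1^\parallel}s_2^\perp
  -\overline{s_1^\perp}s_2^\parallel\Big)\dd\xi
  =\int(F_2\gamma_1-F_1\gamma_2).
\end{equation}
Now take $X=n_k\tau$ in~\eqref{Morawetz}. We have
$\partial_\theta X=2\tau_k\tau-e_k$, where $e_k$ is the $k$-th coordinate
vector. Together with $\cP\geq0$ and~\eqref{Mor.P}, this gives
\[
  2\pi|\gamma_k(y)|
  \leq\|F\|_1+2\Big|\int\tau_k\frac{\tau\cdot\cS\tau}{|x-y|}\dd x\Big|
  \leq3\|F\|_1+4Z(y).
\]
Inserting this into~\eqref{divcurl}, we get~\eqref{det}.
\end{proof}

The second lemma is a refined Sobolev inequality, proved by Hedberg's
argument~\cite{Hedberg}.

\begin{lemma}\label{Lem.Hedberg}
Let $0\leq u\in W^{1,2}(\R^2)$ satisfy $\int_Bu\leq Kt$ for all discs~$B$ of
radius $t\geq1$. Then $\|u\|_4\lesssim K+\|\nabla u\|_2$.
\end{lemma}
\begin{proof}
Let $u_t(x)$ be the mean of~$u$ over the disc of radius~$t$ about~$x$, and let
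$m$ be the Hardy--Littlewood maximal function of~$|\nabla u|$. Since
$|\partial_tu_t|\leq m$, we have $u_1\leq(t-1)m+K/t$ for all $t\geq1$.
Optimizing in~$t$ gives $u_1\lesssim\sqrt{Km}$, whence
$\|u_1\|_4^2\lesssim K\|\nabla u\|_2$. Finally,
$\|u-u_1\|_4\lesssim\|u-u_1\|_{W^{1,2}}\lesssim\|\nabla u\|_2$.
\end{proof}

\subsection{The local estimate}

\begin{proposition}\label{Prop.local}
For every $\vartheta>0$ there are $\eta\in(0,1]$ and $C_\vartheta$, depending
only on $\vartheta$ and~$M$, with the following property. Let $\Omega,\Omega_1$
be open sets with $|V|\leq M$ on~$\Omega$. Let $w\in C_0^\infty(\Omega)$ satisfy
$0\leq w\leq1$, $|\nabla w|\leq1$, and $w=1$ on~$\Omega_1^+$. If
$\|V\|_{L^2(\Omega)}+\|\nabla w\|_4\leq\eta$, then
\[
  N(\Omega_1)\leq\vartheta N(\Omega)
  +C_\vartheta\int|\psi|\,|\nabla w\cdot\nabla\psi| .
\]
\end{proposition}
\begin{proof}
Write $N:=N(\Omega)$ and
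\[
  a:=\eta N+\int|\psi|\,|\nabla w\cdot\nabla\psi|,\qquad
  b:=a+a^{1/6}N^{5/6}.
\]
By Lemma~\ref{Lem.tensor}, the hypotheses of Lemma~\ref{Lem.det} hold with
$\cS=wS$, $\cP=wP$, $G=-\frac14w\nabla f$ and
\[
  \cR=\tfrac14(\nabla w\cdot\nabla f)I+wV(T+fI),\qquad
  F=wV\nabla f+T\nabla w+Vf\nabla w .
\]
H\"older's inequality and Lemma~\ref{Lem.tensor}.1 give
\[
  \|F\|_1+\|\cR\|_{4/3}+\|wVf\|_{4/3}\lesssim a,\qquad
  \|F\|_4+\|G\|_2\lesssim N .
\]
Consequently, $\|F\|_2\lesssim a^{1/3}N^{2/3}$ and
$\|F\|_{4/3}\lesssim a^{2/3}N^{1/3}$. By Lemma~\ref{Lem.tensor}.3 and an
integration by parts,
\[
  \int\det\cS=\frac12\int w^2|\nabla f|^2
  +\frac12\int wf\,\nabla w\cdot\nabla f+\int w^2Vf^2 .
\]
Each of the last two integrals has modulus at most $\eta N^2\leq aN$.
Thus~\eqref{det} yields
\[
  \|w\nabla f\|_2^2\lesssim a^2+a^{1/3}N^{5/3}+a^{5/3}N^{1/3}+aN\lesssim b^2 .
\]
In particular, $\|G\|_2\lesssim b$. Since $\|f\nabla w\|_2\leq\eta N$, also
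$\|\nabla(wf)\|_2\lesssim b$.

For a disc~$B$ of radius $t\geq1$, the bounds~\eqref{mass} and~\eqref{Morrey}
now give
\[
  \int_Bwf\leq2\int_B\tr\cP+2|B|^{1/4}\|wVf\|_{4/3}\lesssim tb .
\]
Hence $\|wf\|_4\lesssim b$ by Lemma~\ref{Lem.Hedberg}, and
$N(\Omega_1)\leq Cb$ by~\eqref{reg}. Young's inequality gives
$Cb\leq\frac12\vartheta N+C_\vartheta a$ with $C_\vartheta$ independent
of~$\eta$. It remains to choose $\eta\leq\vartheta/(2C_\vartheta)$.
\end{proof}

\section{Absence of eigenvalues}\label{Sec.absence}

\subsection{Preliminaries}

We work near circles on which $V^2$ does not concentrate.

\begin{lemma}\label{Lem.good}
There are arbitrarily large integers~$\rho$ such that
\begin{equation}\label{good}
  \int_{|r-\rho|<h}V^2\lesssim\eps^2\,\frac h\rho
  \qquad\mbox{for all}\quad 1\leq h\leq\rho/2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $R$ be large. Put $\varphi(r):=r\int_0^{2\pi}V^2\dd\theta$ for $R/4<r<8R$,
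and $\varphi:=0$ elsewhere. Then $\int\varphi\leq5\eps^2$. By the weak type
$(1,1)$ inequality, the maximal function of~$\varphi$ is at most $C\eps^2/R$ at
some point of $(R,2R)$. Take for~$\rho$ an integer nearest to this point.
\end{proof}

We call such~$\rho$ \emph{good}, and we use the notation
\[
  t:=r-\rho,\qquad \ell:=\rho^{3/8},\qquad L:=\rho^{2/5}.
\]

\subsection{Decay across a good circle}

\begin{proposition}\label{Prop.decay}
If $\eps$ is small enough in terms of~$M$, then for all sufficiently large
good~$\rho$,
\[
  \|\psi\|_{L^2(t>L)}\lesssim\rho^{-2}\,\|\psi\|_{L^2(-2<t<3\ell)} .
\]
\end{proposition}
\begin{proof}
Fix $\kappa:=200$. Let $q:=(t/r)^\kappa$ for $t>0$ and $q:=0$ for $t\leq0$, and
put
\[
  \cG:=\int_{t>0}q\,\Big(f+\frac rt\,|\partial_r\psi|^2\Big)<\infty,\qquad
  \Gamma:=\rho\,\Big(\frac\ell\rho\Big)^\kappa\int_{-2<t<3\ell}f .
\]
We show that $\cG\lesssim\Gamma$. This suffices, because
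$q\gtrsim(L/\rho)^\kappa$ for $t>L$ and $\rho\,(\ell/L)^\kappa=\rho^{-4}$.

\emph{Step 1: summation of the local estimates.} For $j\geq0$ let
\[
  t_j:=2^j\ell,\qquad r_j:=\rho+t_j,\qquad A_j:=\{t_j<t<t_{j+1}\},
\]
\[
  N_j:=N(A_j),\qquad \omega_j:=(t_j/r_j)^\kappa(r_jt_j)^{1/2}.
\]
Then $1\leq\omega_{j+1}/\omega_j\leq2^{\kappa+1}$. By~\eqref{reg},
$\sum_jN_j<\infty$ and $\omega_0N_0\lesssim\Gamma$. By~\eqref{good} if
$t_{j+1}\leq\rho/2$, and by~\eqref{Ass.small} otherwise,
\begin{equation}\label{Vj}
  \|V\|_{L^2(A_j)}\lesssim\eps\,(t_j/r_j)^{1/2}.
\end{equation}

For $j\geq1$ we apply Proposition~\ref{Prop.local} with
$\vartheta:=2^{-\kappa-4}$, $\Omega_1=A_j$ and
$\Omega=A_j^*:=\{t_{j-1}<t<t_{j+2}\}$. We take a radial~$w$ with
$|\nabla w|\lesssim1/t_j$, so that
\begin{equation}\label{Airy}
  \|\nabla w\|_4^4\lesssim r_j/t_j^3\lesssim\rho/\ell^3=\rho^{-1/8}.
\end{equation}
The hypotheses of the proposition hold if $\eps$ is small and $\rho$ is large.
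Hence
\[
  N_j\leq\vartheta(N_{j-1}+N_j+N_{j+1})
  +\frac C{t_j}\int_{A_j^*}|\psi|\,|\partial_r\psi| .
\]
On $A_j^*$ we have $\omega_j/t_j\lesssim q\,(r/t)^{1/2}$. Thus the last terms,
multiplied by~$\omega_j$, sum to at most~$C\cG$. Multiply the inequality by
$\min\{\omega_j,K\}$ and sum over $j\geq1$. The sums are finite, and the terms
with~$\vartheta$ can be absorbed because $\vartheta(2^{\kappa+1}+2)\leq\frac12$.
Letting $K\to\infty$, we arrive at
\begin{equation}\label{sumN}
  \sum_{j\geq0}\omega_jN_j\lesssim\cG+\Gamma .
\end{equation}

By~\eqref{Vj} and H\"older's inequality,
\[
  \int_{A_j}q\,|V|\Big(r|\nabla f|+\frac rt\,g\Big)
  \lesssim\eps\,\omega_jN_j\big(1+(r_j/t_j^3)^{1/4}\big)
  \lesssim\eps\,\omega_jN_j .
\]
In the region $0<t<\ell$, each of the functions $qr$, $qr/t$, $qr/t^3$ is at
most $C\rho\,(\ell/\rho)^\kappa$, and we can use $|V|\leq M$ and~\eqref{reg}.
For $t>\ell$ we have $r/t^3\lesssim\rho^{-1/8}$, as in~\eqref{Airy}.
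With~\eqref{sumN}, these bounds give
\begin{equation}\label{errors}
  \mathcal{E}:=\int_{t>0}q\,\Big[\frac r{t^3}f
  +|V|\Big(r|\nabla f|+\frac rt\,g\Big)\Big]
  \lesssim(\eps+\rho^{-1/8})\,\cG+\Gamma .
\end{equation}

\emph{Step 2: the virial identity.} Let $X:=q\,x$ and $\hat x:=x/r$. For $t>0$,
\[
  \nabla X=qI+\frac{\kappa\rho}{t}\,q\;\hat x\otimes\hat x,\qquad
  |\nabla X|\lesssim\frac{qr}t\leq1 .
\]
In terms of $\zeta:=t/r=1-\rho/r$ we have
$\dv X=2\zeta^\kappa+\kappa(1-\zeta)\zeta^{\kappa-1}$, whence
$|\Delta\dv X|\lesssim\zeta^{\kappa-3}/r^2=qr/t^3$.
Lemma~\ref{Lem.tensor}.4 gives
\[
  \int\tr(S\,\nabla X)=-\int V q\,r\,\partial_rf .
\]
Here the cut-off at infinity can be removed, since $S\in L^1$ and the right
hand side converges absolutely by~\eqref{errors}. Inserting
Lemma~\ref{Lem.tensor}.2 and integrating the term with~$\Delta f$ by parts, we
get
\begin{multline*}
  \int_{t>0}q\,\Big(|\nabla\psi|^2+\frac{\kappa\rho}t|\partial_r\psi|^2\Big)\\
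  =\frac14\int f\,\Delta\dv X-\int V\tr\big((T+fI)\nabla X\big)
  -\int Vq\,r\,\partial_rf\lesssim\mathcal{E}.
\end{multline*}
In view of~\eqref{mass} and $r/t=1+\rho/t$, it follows that
$\cG\lesssim\mathcal{E}$. For small~$\eps$ and large~$\rho$, the
bound~\eqref{errors} then gives $\cG\lesssim\Gamma$.
\end{proof}

\subsection{Partial wave decomposition}

The rest of the argument uses only the size of~$V$. We need a Carleman estimate
whose weight is steep inside the circle $r=\rho$ and constant outside it. As in
Jerison's work~\cite{Jerison}, it is obtained by solving the radial equation
for each partial wave and summing with the help of fractional integration.

For $\nu>0$ put
\[
  \mu_\nu(r):=\sqrt{(\nu^2-r^2)_+}\,,\qquad
  \Theta_\nu(r):=\int_r^\infty\mu_\nu(y)\,\frac{\mathrm{d}y}y,\qquad
  a_\nu(r):=\Big(\frac{r+\nu}{|r-\nu|+\nu^{1/3}}\Big)^{1/4}.
\]
We use two classical facts. The first follows from the uniform Airy
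approximation of Bessel functions~\cite[Chap.~11, Sec.~10]{Olver}: for all
integers $m\geq1$ and all $r>0$,
\begin{equation}\label{Olver}
  |J_m(r)|\,e^{\Theta_m(r)}+|Y_m(r)|\,e^{-\Theta_m(r)}
  \lesssim\big(|r^2-m^2|+m^{4/3}\big)^{-1/4}.
\end{equation}
The second is the periodic version of H\"ormander's multiplier
theorem~\cite[Thm.~1.11]{Hormander}, a consequence of Paley's
inequality~\cite[Chap.~XII, Sec.~5]{Zygmund}: a Fourier multiplier
$(k_l)_{l\in\Z}$ maps $L^{4/3}$ of the circle to~$L^4$ with norm at most
$C\|k\|_{2,\infty}$, where
\[
  \|k\|_{2,\infty}:=\sup_{\lambda>0}\lambda\;\#\{l:|k_l|>\lambda\}^{1/2}.
\]
This quasi-norm is bounded by the $\ell^2$-norm.

From now on $\nu$ runs through $\{\frac12,\frac32,\dots\}$, $\rho$ is a large
integer, and
\[
  \delta(r):=\frac{|r-\rho|+L}{\rho}\,.
\]

\begin{lemma}\label{Lem.kernel}
Let $1\leq r<r'\leq\rho+2L$. Put $d:=\log(r'/r)$, $\delta:=\delta(r)$,
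$\delta':=\delta(r')$ and
\[
  k_\nu(r,r'):=a_\nu(r)\,a_\nu(r')\,
  \exp\Big(-\int_r^{r'}|\mu_\nu-\mu_\rho|\,\frac{\mathrm{d}y}y\Big).
\]
Then
\[
  \|(k_\nu)_\nu\|_{2,\infty}\lesssim
  e^{-cd}\,(\delta\delta')^{-1/6}\big[d^{-1/2}+(\delta\delta')^{-2/9}\big].
\]
\end{lemma}
\begin{proof}
We split the range of~$\nu$ into at most four parts and estimate each of them.
Note that $\rho^{-3/5}\leq\delta'\leq3\delta\lesssim1$, so that
\begin{equation}\label{deltas}
  \delta^{-1/4}\lesssim(\delta\delta')^{-1/6},\qquad
  \delta^{-1/2}\delta'^{-5/18}\lesssim(\delta\delta')^{-1/6-2/9}.
\end{equation}

For $\nu>2\rho$ we have $k_\nu\lesssim e^{-\nu d/3}$. These~$\nu$ contribute at
most $Ce^{-cd}d^{-1/2}$. For $\nu<2\rho$ we have
$a_\nu(y)^2\lesssim\rho^{1/2}(1+|y-\nu|)^{-1/2}$ at $y=r,r'$, whence
\begin{equation}\label{crude}
  \|(a_\nu(r)a_\nu(r'))_{\nu<2\rho}\|_{2,\infty}\lesssim\rho^{1/2}.
\end{equation}
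If $r\geq\rho-L$, then $d\lesssim L/\rho$ and $\delta\lesssim\rho^{-3/5}$. Thus
$\rho^{1/2}\lesssim\rho^{1/5}d^{-1/2}\lesssim(\delta\delta')^{-1/6}d^{-1/2}$,
and we are done.

Let now $h:=\rho-r>L$, so that $h\leq\rho\delta\leq2h$, and let $\nu<2\rho$. Put
$r_1:=\min\{r',r+h/2\}$. Since $r'-r\leq3h$, the concavity of the logarithm
gives $\log(r_1/r)\geq d/6$. On $[r,r_1]$, for $|\nu-\rho|\leq h/4$,
\[
  |\mu_\nu-\mu_\rho|=\frac{|\nu^2-\rho^2|}{\mu_\nu+\mu_\rho}
  \geq c\,|\nu-\rho|\,\delta^{-1/2}.
\]
As $\mu_\nu$ is monotone in~$\nu$, it follows that for all~$\nu$
\begin{equation}\label{exponent}
  \int_r^{r'}|\mu_\nu-\mu_\rho|\,\frac{\mathrm{d}y}y
  \geq c\,\min\{|\nu-\rho|,h/4\}\,\delta^{-1/2}d .
\end{equation}
By~\eqref{crude} and~\eqref{exponent}, the range $|\nu-\rho|>h/4$ contributes at
most
\[
  C\rho^{1/2}e^{-c\rho\delta^{1/2}d}\lesssim\delta^{-1/4}d^{-1/2}e^{-cd}.
\]

In the remaining range $|\nu-\rho|\leq h/4$ we have
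$a_\nu(r)\lesssim\delta^{-1/4}$. Since $\nu-\rho\in\Z+\frac12$,
\begin{equation}\label{geom}
  \Big(\sum_\nu e^{-2c|\nu-\rho|\delta^{-1/2}d}\Big)^{1/2}
  \lesssim\delta^{1/4}d^{-1/2}e^{-c'd}.
\end{equation}
If $r'\leq r+h/2$, then also $a_\nu(r')\lesssim\delta^{-1/4}$, and this range
contributes at most $C\delta^{-1/4}d^{-1/2}e^{-cd}$ as well.

Finally, let $r'>r+h/2$, so that $d\geq c\delta$. If $|\nu-\rho|>L/2$, the
right hand side of~\eqref{exponent} is at least
$c(L\delta^{1/2}+d)\geq c(\rho^{1/10}+d)$. By~\eqref{crude}, these~$\nu$
contribute at most $Ce^{-cd}$. If $|\nu-\rho|\leq L/2$, then
$a_\nu(r')\lesssim\delta'^{-5/18}$. Indeed, $a_\nu(r')\lesssim\delta'^{-1/4}$
when $|r'-\rho|\geq L$, and
$a_\nu(r')\lesssim\rho^{1/6}\lesssim\delta'^{-5/18}$ otherwise.
By~\eqref{geom}, these~$\nu$ contribute at most
\[
  C\delta'^{-5/18}d^{-1/2}e^{-cd}\lesssim\delta^{-1/2}\delta'^{-5/18}e^{-cd}.
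\]
All the contributions are admissible by~\eqref{deltas}.
\end{proof}

Let $W:=e^{-\Theta_\rho(r)}$ and
$\|u\|_{*,p}:=\sup_{j\in\Z}\|u\|_{L^p(e^j<r<e^{j+1})}$.

\begin{proposition}\label{Prop.Carleman}
Let $\rho$ be a large integer. For all $u\in W^{1,2}(\R^2;\C^2)$ supported in
$\{1\leq r\leq\rho+2L\}$,
\[
  \|\delta^{1/6}Wu\|_{*,4}\leq C\,\|\delta^{-1/6}W(D-1)u\|_{*,4/3},
\]
with an absolute constant~$C$.
\end{proposition}
\begin{proof}
Write
$u=\sum_{l\in\Z}\big(u_l^1(r)e^{\ii l\theta},\,\ii u_l^2(r)e^{\ii(l+1)\theta}\big)$,
and expand $F:=(D-1)u$ in the same way. Then
\[
  F_l^1=\Big(\partial_r+\frac{l+1}r\Big)u_l^2-u_l^1,\qquad
  F_l^2=\Big(-\partial_r+\frac lr\Big)u_l^1-u_l^2 .
\]
The homogeneous system has the solutions $\mathbf J:=(J_l,J_{l+1})$ and
$\mathbf Y:=(Y_l,Y_{l+1})$, with determinant $-2/(\pi r)$. Hence
$u_l=\alpha\mathbf J+\beta\mathbf Y$, where $\alpha,\beta$ are compactly
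supported in $(0,\infty)$. The derivatives $\alpha'(r),\beta'(r)$ are linear
functions of~$F_l(r)$, and
\[
  |\alpha'|\leq\tfrac\pi2\,r\,|\mathbf Y|\,|F_l|,\qquad
  |\beta'|\leq\tfrac\pi2\,r\,|\mathbf J|\,|F_l| .
\]

Put $\nu:=|l+\frac12|$. Up to signs, the Bessel functions involved have orders
$m=\nu\pm\frac12$. The derivative of $\Theta_\nu(r)$ with respect to~$\nu$ is
$\operatorname{arccosh}(\nu/r)$ for $\nu>r$ and zero otherwise. Therefore, for
$m\geq1$,
\[
  e^{|\Theta_m-\Theta_\nu|}\lesssim(1+\nu/r)^{1/2},\qquad
  |r^2-m^2|+m^{4/3}\gtrsim(r+\nu)(|r-\nu|+\nu^{1/3}).
\]
By~\eqref{Olver}, and by $|J_0|+|Y_0|\lesssim r^{-1/2}$ for $m=0$, we get
\[
  r^{1/2}|\mathbf J|\lesssim a_\nu e^{-\Theta_\nu},\qquad
  r^{1/2}|\mathbf Y|\lesssim a_\nu e^{\Theta_\nu}\qquad\mbox{for } r\geq1 .
\]

We represent $\alpha(r)=-\int_r^\infty\alpha'$ for all~$l$. We represent
$\beta(r)=-\int_r^\infty\beta'$ if $\nu<\rho$, and $\beta(r)=\int_0^r\beta'$ if
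$\nu>\rho$. This gives
\[
  r^{1/2}W(r)\,u_l(r)=\int_1^{\rho+2L}K_l(r,r')\;r'^{3/2}W(r')F_l(r')\,
  \frac{\mathrm{d}r'}{r'}
\]
with $2\times2$ matrices~$K_l$. The term with~$\alpha$ decays between $r$ and
$r'$ at the rate $\mu_\nu+\mu_\rho$. The term with~$\beta$ decays at the rate
$\mu_\rho-\mu_\nu$ if $\nu<\rho$, and at the rate $\mu_\nu-\mu_\rho$ if
$\nu>\rho$. In all cases,
\[
  |K_l(r,r')|\lesssim k_\nu(\min\{r,r'\},\max\{r,r'\}).
\]

Set $s:=\log r$ and
\[
  \mathsf u(s):=\|r^{1/2}\delta^{1/6}Wu\|_{L^4(\mathrm{d}\theta)},\qquad
  \mathsf f(s):=\|r^{3/2}\delta^{-1/6}WF\|_{L^{4/3}(\mathrm{d}\theta)} .
\]
Each $\nu$ corresponds to two values of~$l$. By the multiplier theorem and
Lemma~\ref{Lem.kernel},
\[
  \mathsf u(s)\lesssim\int e^{-c|s-s'|}
  \Big(|s-s'|^{-1/2}+\delta(e^s)^{-2/9}\delta(e^{s'})^{-2/9}\Big)
  \mathsf f(s')\dd s' .
\]
The kernel $|s-s'|^{-1/2}$ maps $L^{4/3}(\R)$ to $L^4(\R)$. The function
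$\delta(e^s)^{-2/9}$ is bounded in~$L^4$ on unit intervals, uniformly in~$\rho$,
because $8/9<1$. Hence
\[
  \|\mathsf u\|_{L^4(j,j+1)}
  \lesssim\sum_{j'\in\Z}e^{-c|j-j'|}\,\|\mathsf f\|_{L^{4/3}(j',j'+1)} .
\]
Since $\mathrm{d}x=r^2\dd s\dd\theta$, this implies the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm.absence}}

Let $\rho$ be large and good. Choose a smooth radial function~$\chi$ with
$0\leq\chi\leq1$ and $|\nabla\chi|\lesssim1$, equal to~$1$ for
$2R_0\leq r\leq\rho+L$ and supported in $\{R_0\leq r\leq\rho+2L\}$. Put
\[
  u:=\chi\psi,\qquad \Lambda:=\|\delta^{1/6}Wu\|_{*,4}<\infty .
\]
Then $|(D-1)u|\leq|V||u|+|\nabla\chi||\psi|$. We estimate the resulting three
contributions to the right hand side in Proposition~\ref{Prop.Carleman}.

\emph{The potential.} By~\eqref{good},
\[
  \int_{|t|<\rho/2}\delta^{-2/3}V^2
  \lesssim\eps^2\sum_{j\geq0,\ 2^jL\leq\rho}(2^jL/\rho)^{1/3}\lesssim\eps^2 .
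\]
Elsewhere $\delta\geq\frac12$, and~\eqref{Ass.small} applies on $\supp\chi$.
H\"older's inequality thus gives
$\|\delta^{-1/6}WVu\|_{*,4/3}\lesssim\eps\Lambda$.

\emph{The outer cut-off.} The annuli $\{L<t<2L\}$ and $\{-2<t<3\ell\}$ have area
at most $C\rho^{7/5}$, and $\delta^{-1/6}\leq\rho^{1/10}$ everywhere. On the
first annulus $W=1$. On the second one $\chi=1$ and $W\geq c$, because
$\Theta_\rho(\rho-2)\lesssim\rho^{-1/2}$. By H\"older's inequality, applied on
both annuli, and Proposition~\ref{Prop.decay},
\begin{align*}
  \|\delta^{-1/6}W\psi\|_{L^{4/3}(L<t<2L)}
  &\lesssim\rho^{9/20}\|\psi\|_{L^2(t>L)}\\
  &\lesssim\rho^{9/20-2}\|\psi\|_{L^2(-2<t<3\ell)}
  \lesssim\rho^{-11/10}\Lambda .
\end{align*}

\emph{The inner cut-off.} Since $W$ is non-decreasing, this contribution is at
most $C\,W(2R_0)\|\psi\|_{L^{4/3}(r<2R_0)}$.

If $\eps$ is small in terms of~$M$ and $\rho$ is large, the first two
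contributions can be absorbed, and we obtain
\[
  \Lambda\lesssim W(2R_0)\,\|\psi\|_{L^{4/3}(r<2R_0)} .
\]
Fix $R>2R_0$. For large good~$\rho$ it follows that
\[
  \|\psi\|_{L^4(R<r<2R)}\lesssim
  \exp\Big(-\int_{2R_0}^R\sqrt{\rho^2-y^2}\,\frac{\mathrm{d}y}y\Big)\,
  \|\psi\|_{L^{4/3}(r<2R_0)} .
\]
Letting $\rho\to\infty$ along good integers (Lemma~\ref{Lem.good}), we conclude
that $\psi=0$ for $r>2R_0$.

The last step is standard. The function $v:=(\psi_1,\overline{\psi_2})$ belongs
to $W^{1,2}$, has compact support, and satisfies
$|\bar\partial v|\leq\frac12\|U\|_\infty|v|$, where
$\bar\partial:=\frac12(\partial_1+\ii\partial_2)$. The operator
$A:=e^{\lambda r^2}\bar\partial e^{-\lambda r^2}=\bar\partial-\lambda z$ obeys
$[A^*,A]=2\lambda$. Hence, for all $\lambda>0$,
\[
  2\lambda\,\|e^{\lambda r^2}v\|_2^2\leq\|e^{\lambda r^2}\bar\partial v\|_2^2
  \leq\tfrac14\|U\|_\infty^2\,\|e^{\lambda r^2}v\|_2^2 .
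\]
For large~$\lambda$ this forces $\psi=0$. \qed

\section{A solvable model: a potential of Coulomb decay}\label{Sec.example}

We obtain the example from the free operator by a Moutard transformation. For
Dirac operators this transformation appears in~\cite{YLW}, and
Taimanov~\cite{Taimanov} identified it with the inversion of the associated
surface. Moutard transformations were used in~\cite{NTT} to embed eigenvalues
of planar Schr\"odinger operators. We include the short verification.

\subsection{The transformation}

We identify the quaternions with the real span of $I$, $\qi:=-\ii\sigma_1$,
$\qj:=-\ii\sigma_2$ and $\qk:=-\ii\sigma_3$, and denote their conjugation by a
bar. Then $D=\qi\partial_1+\qj\partial_2$. If a quaternion-valued function
solves~\eqref{Dirac}, so does its first column, which has the same modulus.

\begin{lemma}\label{Lem.Moutard}
Let $\Psi$ be a smooth quaternion-valued solution of $D\Psi=\Psi$ in~$\R^2$.
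There is a nowhere vanishing function~$\Xi$ with values in the imaginary
quaternions such that
\begin{equation}\label{Xi}
  \partial_1\Xi=-\overline\Psi\qj\Psi,\qquad
  \partial_2\Xi=\overline\Psi\qi\Psi .
\end{equation}
Let $Q_3$ be the $\qk$-component of $Q:=\Psi\,\Xi^{-1}\overline\Psi$. Then
$\Phi:=\Psi\,\Xi^{-1}$ satisfies $(D-2Q_3)\Phi=\Phi$.
\end{lemma}
\begin{proof}
The right hand sides of~\eqref{Xi} are imaginary. They are compatible, since
\[
  \partial_1(\overline\Psi\qi\Psi)+\partial_2(\overline\Psi\qj\Psi)
  =-\overline{D\Psi}\,\Psi+\overline\Psi\,D\Psi=0 .
\]
The range of a smooth map $\R^2\to\R^3$ has measure zero, so the constant of
integration can be chosen in such a way that~$\Xi$ has no zeros.
Differentiating~$\Phi$, we get $D\Phi=\Phi+(\qi Q\qj-\qj Q\qi)\Phi$. The
quaternion~$Q$ is imaginary. The bracket vanishes for $Q=\qi$ and $Q=\qj$, and
it equals~$2$ for $Q=\qk$.
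\end{proof}

\subsection{Proof of Theorem~\ref{Thm.example}}

We have $De^{-\qi x_1}=e^{-\qi x_1}$ and $D(\qj e^{-\qi x_1})=-\qj e^{-\qi x_1}$,
and the same holds with $(\qi,x_1)$ and $(\qj,x_2)$ interchanged. Therefore
\[
  \Psi:=\big(x_2+\tfrac12\qj\big)e^{-\qi x_1}
  +\big(x_1+\tfrac12\qi\big)e^{-\qj x_2}
\]
solves $D\Psi=\Psi$, and $|\Psi|\lesssim1+r$. Let $\Xi$ and $\Phi$ be given by
Lemma~\ref{Lem.Moutard}. Then $\partial_1\Xi(x_1,0)=-x_1^2\,\qj+O(1+|x_1|)$ and
\[
  \partial_2\Xi=x_2^2\,\qi+x_1^2\,e^{2\qj x_2}\qi
  +x_1x_2\big(e^{\qi x_1}\qi\,e^{-\qj x_2}+e^{\qj x_2}\qi\,e^{-\qi x_1}\big)
  +O(1+r).
\]
We integrate from the origin to $(x_1,0)$ and then to $(x_1,x_2)$. The second
and the third term oscillate in~$x_2$, so they contribute $O(1+r^2)$. Hence
\[
  \Xi=\tfrac13\big(x_2^3\,\qi-x_1^3\,\qj\big)+O(1+r^2).
\]
Since $\Xi$ has no zeros, $|\Xi|\geq c(1+r)^3$. The potential $V:=-2Q_3$ is
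real and real-analytic, and
\[
  |V|\leq\frac{2|\Psi|^2}{|\Xi|}\lesssim\frac1{1+r},\qquad
  |\Phi|=\frac{|\Psi|}{|\Xi|}\lesssim\frac1{(1+r)^2}.
\]
The first column~$\psi$ of~$\Phi$ is non-zero, square integrable, and satisfies
$D\psi=(1-V)\psi\in L^2$. Thus $\psi\in W^{1,2}(\R^2;\C^2)$ and $H\psi=\psi$.
\qed

\section{Concluding remarks}\label{Sec.end}

Table~\ref{Tab} compares our result with the known situation for other
operators in the plane.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
operator & potential & admissible exponents\\ \hline\hline
$-\Delta+V$ & real & exactly $p\leq3/2$, by \cite{IJ,KT}\\ \hline
$D+V$ & Hermitian matrix & none with $p>3/2$, by Remark~\ref{Rem.matrix}\\ \hline
$D+V$ & real scalar & exactly $p\leq2$, by Corollary~\ref{Cor.main}\\ \hline
\end{tabular}
\caption{Exponents $p$ for which $V\in L^p(\R^2)\cap L^\infty(\R^2)$ excludes
non-zero embedded eigenvalues.}\label{Tab}
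\end{center}
\end{table}

The difference is visible on free waves. If two plane waves of energy~$1$ and
unit amplitude meet at an angle~$\phi$, their wave vectors differ by
$2|\sin(\phi/2)|$ and the overlap of their spinors has modulus
$|\cos(\phi/2)|$. Hence $\nabla|\psi|^2$ has amplitude $2|\sin\phi|$, which
vanishes for opposite directions as well as for parallel ones.
Lemma~\ref{Lem.tensor}.3 is the form of this cancellation which survives in the
presence of the potential.

Several problems remain open. We have not determined the best constant~$\eps$ in
Theorem~\ref{Thm.absence}, nor the critical value of $\limsup|x||V(x)|$. The
boundedness of~$V$ is used in Lemma~\ref{Lem.reg} and
Proposition~\ref{Prop.local}, and we do not know whether $V\in L^2(\R^2)$ alone
suffices. Finally, our identities are two-dimensional, and it would be
interesting to find the optimal exponent for the massless Dirac operator
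in~$\R^3$.

\end{document}
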